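\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\def\calP{\mathcal{P}}
\def\st{$s$-$t$}
\newcommand{\vtd}{\mathit{VD}}
\newcommand{\htd}{\mathit{HD}}

\begin{document}

\title{An Optimal Algorithm for Bicriteria Rectilinear Paths\\ in Rectilinear Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rectilinear paths that are optimized for both length and number of links in a rectilinear domain with $n$ vertices and $h$ holes. We give a deterministic $O(n+h\log h)$ time algorithm that finds, between two given points, a shortest path among those with the fewest links, a path with the fewest links among the shortest ones, or a path that minimizes its length plus a given penalty per bend. The running time is optimal. The best previous bounds were $O(n+h^2\log^{3/2}h)$ for the first problem, $O(n+h\log^{3/2}h)$ for the second, and $O(\min\{n^2,\,n+h^2\log^{3/2}h\})$ for the third. For each of the three objectives, we also preprocess a fixed source in $O(n\log n)$ time so that queries take $O(\log n)$ time.
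\end{abstract}

\section{Introduction}

A wire on a chip should be short, and it should also have few bends. Among obstacles these goals conflict, and the trade-off between them has been studied since the early 1990s \cite{BKNO,CDK,KA,LYW,PM,Wang,YLW92,YLW95}. In this paper, we determine the time complexity of its three standard forms.

A \emph{rectilinear domain} $\calP$ is a closed, bounded, connected region whose boundary consists of $h+1$ disjoint simple polygons with axis-parallel edges and $n$ vertices in total. The $h$ holes and the outside are the \emph{obstacles}. A \emph{path} is a polygonal curve in $\calP$ whose segments, called \emph{links}, are alternately horizontal and vertical. For two points $s,t\in\calP$, we consider the following \st\ paths.
\begin{enumerate}
\item A \emph{shortest minimum-link path} has the least length among the paths with the fewest links.
\item A \emph{minimum-link shortest path} has the fewest links among the paths of least length.
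\item A \emph{shortest path in the combined metric} minimizes the length plus $\lambda$ times the number of bends, where $\lambda\ge0$ is part of the input.
\end{enumerate}

\subsection{Previous Work}

Each criterion alone is well understood. A shortest rectilinear path can be found in $O(n\log n)$ time \cite{Mitchell}, and in $O(n+h\log h)$ time in a triangulated domain \cite{CW}. For minimum-link paths, Imai and Asano \cite{IA} obtained $O(n\log n)$ time. Mitchell, Polishchuk, Sysikaski, and Wang \cite{MPSW} obtained $O(n+h\log h)$ time in a triangulated domain. Chan \cite{Chan} recently showed that the triangulation can be computed within the same bound. Both problems need $\Omega(n+h\log h)$ time in the algebraic decision tree model \cite{DN,MSD,RLW}. If $h=0$, one path is optimal for both criteria \cite{deBerg}.

For the combined metric among axis-parallel segments, de Berg, van Kreveld, Nilsson, and Overmars \cite{BKNO} built, in $O(n^2)$ time, a structure of size $O(n\log n)$ that answers queries for a fixed endpoint in $O(\log n)$ time. Yang, Lee, and Wong \cite{YLW92,YLW95} and Chen, Daescu, and Klenk \cite{CDK} treated all three problems, with claimed bounds down to $O(n\log^{3/2}n)$. Wang \cite{Wang} showed that the algorithms of \cite{CDK,YLW92,YLW95} are incorrect, and he repaired and improved them. His algorithm takes $O(n+h\log^{3/2}h)$ time for minimum-link shortest paths. It takes $O(n+h^2\log^{3/2}h)$ time for shortest minimum-link paths and for arbitrary monotone cost functions, which include the combined metric.

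To our knowledge, these bounds have not been improved. In particular, no correct subquadratic algorithm was known for the first or the third problem when $h=\Theta(n)$. For the second problem, Kim and Ahn \cite{KA} achieved $O(n\log n)$ time when the obstacles have disjoint bounding boxes.

A related problem asks for a shortest path with at most $K$ links. Polishchuk and Mitchell \cite{PM} solved it in $O(Kn\log^2n)$ time, and Wang's algorithm for monotone costs also applies.

\subsection{Our Results}

We solve all three problems with one deterministic algorithm, in $O(n+h\log h)$ time and space (Theorem~\ref{thm:main}). A solution to the first problem is a minimum-link path. A solution to the second, or to the third with $\lambda=0$, is a shortest path. The lower bounds cited above therefore apply, and the running time is optimal.

Two further results follow. For a fixed source and any of the three objectives, $O(n\log n)$ preprocessing supports queries in $O(\log n)$ time (Theorem~\ref{thm:query}). For $h=\Theta(n)$ this improves the preprocessing times of \cite{Wang}, which are the same as his bounds for a single path. Also, a shortest path with at most $K$ links can be found in $O(K(n+h\log h))$ time (Theorem~\ref{thm:klink}), which improves \cite{PM} for all $K$ and $h$.

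\subsection{Algorithm Overview}

We build on the main idea of \cite{MPSW}. The domain is split into $O(h)$ junctions and the corridors between them. Logarithmic time is spent only at junctions, and the work inside corridors is linear. Corridor structures go back to \cite{KMM}. Wang \cite{Wang} also used the structure of \cite{MPSW}, in a different way, to shrink a graph whose paths are then deformed into optimal ones.

We start from the observation of Yang et al.~\cite{YLW95} that links can be pushed until they touch obstacle vertices. A pushed path is a sequence of edge extensions, and its length and number of links are sums over consecutive pairs. We show that a pushed path has a choice only at junctions: everywhere else, each extension determines the next. Contracting the forced moves gives a graph with $O(h)$ nodes and $O(n)$ explicit arcs.

This graph has up to $\Theta(h^2)$ further arcs, which correspond to crossings of horizontal and vertical segments. Our second ingredient is an implementation of Dijkstra's algorithm that handles all of these arcs in $O(h\log h)$ time.

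Section~\ref{sec:pre} introduces notation and pushed paths. Section~\ref{sec:main} constructs the graph and proves the theorems, using the search procedure as a subroutine. Section~\ref{sec:search} gives that procedure, and Section~\ref{sec:conclude} lists some open questions.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM, with the usual arithmetic and bitwise operations on $O(\log n)$-bit integers. In asymptotic bounds, $h$ stands for $\max\{h,2\}$.

The \emph{measure} of a path is the pair $(\ell,k)$ of its length and its number of links. A \emph{linear objective} is a total order $\preceq$ on $\mathbb R\times\mathbb Z$ that is invariant under translation, satisfies $(0,0)\preceq(\ell,k)$ whenever $\ell,k\ge0$, and can be evaluated in constant time. Our three problems are obtained by comparing $(k,\ell)$, $(\ell,k)$, and $(\ell+\lambda k,\,k)$ lexicographically. An \emph{optimal} path is an \st\ path whose measure is least under $\preceq$.

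Until Section~\ref{sec:ext}, we assume that no two edges of $\calP$ are collinear and that neither $s$ nor $t$ is on the line through an edge. We also assume that $s$ and $t$ are not joined by a single link, since such a link would be optimal.

We allow links of length zero. An \st\ path \emph{dominates} another if it is no longer and has no more links. It is \emph{efficient} if every path that dominates it has the same measure. By compactness, every path is dominated by an efficient one. An efficient path has no link of length zero, as removing such a link would save links without adding length.

\subsection{Rays and Decompositions}

Let $v$ be a reflex vertex and $e$ an edge incident to $v$. The maximal segment in $\calP$ that starts at $v$ and continues $e$ beyond $v$ is a \emph{diagonal}, with \emph{origin} $v$. The four maximal axis-parallel segments in $\calP$ that start at $s$ are the \emph{start rays}, with origin $s$. We also introduce four \emph{end rays} of length zero with origin $t$, one for each direction. All these objects are called \emph{rays}. We write $o(a)$ for the origin of a ray $a$ and $u(a)$ for the unit vector of its direction.

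The \emph{stem} of a diagonal or end ray $b$ is the maximal segment in $\calP$ that starts at $o(b)$ and has direction $-u(b)$. We say that $b$ \emph{follows} a start ray or diagonal $a$ if they are perpendicular and $a$ meets the stem of $b$. In that case we can go from $o(a)$ to $o(b)$ with one bend, first along $a$ and then along the stem. We give this step the weight
\begin{equation}\label{eq:step}
\omega(a,b)=\bigl(\|o(b)-o(a)\|_1,\;1\bigr)=\bigl(\langle u(a)+u(b),\,o(b)-o(a)\rangle,\;1\bigr).
\end{equation}

A \emph{ray sequence} $d_1,\dots,d_k$ consists of a start ray, some diagonals, and an end ray, each following the previous one. It defines an \st\ path whose $i$-th link passes through $o(d_i)$ in direction $u(d_i)$. The measure of this path is $(0,1)+\sum_{i<k}\omega(d_i,d_{i+1})$.

The vertical diagonals cut $\calP$ into closed rectangles, called \emph{cells}, which form the \emph{vertical decomposition} $\vtd$. The horizontal decomposition $\htd$ is defined in the same way. Chan \cite{Chan} computes the trapezoidal decomposition of $h$ disjoint simple polygonal chains with $n$ vertices in $O(n+h\log h)$ deterministic time. This gives both decompositions, along with the edge on which each diagonal ends. The start rays and the stems of the end rays are found in $O(n)$ time.

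We use the following consequences of general position. They are stated for $\vtd$ and hold symmetrically for $\htd$.
\begin{itemize}
\item Vertical diagonals are pairwise disjoint, and a cell has at most four of them. A point on a vertical diagonal lies in exactly two cells, whose intersection is that diagonal. Every other point lies in exactly one cell.
\item A vertex of $\calP$ that lies in a cell is on a vertical side of that cell.
\item If a vertical diagonal $d$ extends the edge $e$, then $d$ and its stem form an entire side of one of the two cells at $d$. This is the cell that contains $e$, and we call it the \emph{home cell} of $d$.
\item The dual graph, whose nodes are the cells and whose edges are the vertical diagonals, is connected and has cycle rank $h$.
\end{itemize}

\subsection{Pushed Paths}

The next lemma is a form of the pushing argument of \cite{YLW95}. We prove it because we need the two additional properties.

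\begin{lemma}\label{lem:push}
Every \st\ path is dominated by an efficient path $p_0p_1\cdots p_k$ that is defined by a ray sequence $d_1,\dots,d_k$ and has the following properties for $1<i<k$:
\begin{enumerate}
\item[(a)] $p_{i-1}\ne o(d_i)$;
\item[(b)] the link $p_ip_{i+1}$ leaves $d_i$ on the side opposite to the home cell of $d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an efficient path that dominates the given one. The paths with the same measure form a compact set. Choose among them one whose sequence of link lengths is lexicographically largest. Its first link lies on a start ray and its last link on the stem of an end ray. These rays are $d_1$ and $d_k$.

Let $1<i<k$. By symmetry, assume that link $i$ goes north and link $i+1$ goes east. Suppose that $\calP$ contains a thin rectangle whose west side is link $i$. Then we can move link $i$ slightly east, which shortens link $i+1$. If link $i-1$ goes west, it is shortened as well, contradicting efficiency. If it goes east, it is lengthened by the same amount, contradicting the choice of the path.

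Hence link $i$ overlaps, in a segment of positive length, a vertical edge $e$ whose obstacle is on the east. Since link $i+1$ leaves $p_i$ eastwards, $p_i$ is not interior to $e$. So the upper endpoint $v$ of $e$ lies on link $i$, strictly above $p_{i-1}$. If $v$ were convex, $\calP$ would locally be the southwest quadrant at $v$. But the path leaves $v$ northwards or eastwards, so $v$ is reflex.

Let $d_i$ be the diagonal that extends $e$ beyond $v$. Then $p_i$ is on $d_i$, the point $p_{i-1}\ne v$ is on its stem, and its home cell is on the west. Thus each $d_{i+1}$ follows $d_i$, and (a) and (b) hold.
\end{proof}

We call a ray sequence with the properties in Lemma~\ref{lem:push} a \emph{pushed sequence}.

\section{The Main Scheme of Our Algorithm}
\label{sec:main}

This section reduces the problem to a search in a graph with $O(h)$ nodes. The search itself is deferred to Section~\ref{sec:search}.

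\subsection{The Corridor Structure}

We apply the construction of \cite{MPSW} to $\vtd$ and to $\htd$ separately. In the dual graph, repeatedly delete a cell of degree one that contains neither $s$ nor $t$. The cells and diagonals that remain are \emph{essential}.

The deleted cells form trees. The union of the cells of one tree is a \emph{pocket}. A pocket is attached to a single essential cell by a single diagonal, its \emph{mouth}. That essential cell is the \emph{root} of every cell of the pocket. An essential cell is its own root.

An essential cell is a \emph{junction cell} if it contains $s$ or $t$ or has at least three essential diagonals. Every other essential cell has exactly two essential diagonals and is a \emph{corridor cell}. A \emph{junction diagonal} is an essential diagonal whose home cell is a junction cell.

The pruned dual graph has cycle rank $h$ and at most two leaves, so it has at most $2h$ nodes of degree three or more. Hence there are $O(h)$ junction cells and $O(h)$ junction diagonals. All of this, including the roots, is computed in $O(n)$ time.

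\begin{observation}\label{obs:pocket}
If a point of an efficient path lies in only one cell of $\vtd$, then that cell is essential. The same holds for $\htd$.
\end{observation}

\begin{proof}
Otherwise the path has a point in $Q\setminus m$, for a pocket $Q$ with a vertical mouth $m$. Since $s,t\notin Q$, it has a subpath from some $p\in m$ to some $q\in m$ whose other points are in $Q\setminus m$. This subpath is strictly longer than the segment $pq$. Suppose it starts along link $i$ and ends along link $j$. One link cannot leave $m$ and return, so $i<j$.

Replace the subpath by $pq$, and merge $pq$ with the remainder of link $i$ or $j$ if that link is vertical. If one of these two links is vertical, links $i,\dots,j$ are replaced by at most two links. If both are horizontal, links $i,\dots,j$ are replaced by three links, and $j\ge i+2$. The new path is shorter and has no more links, a contradiction.
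\end{proof}

\subsection{The Main Idea}

A ray may be followed by $\Theta(n)$ diagonals. We show that, apart from junction diagonals, only one of them matters.

Let $a$ be a horizontal start ray or diagonal. Its far end is interior to a vertical edge and so lies in one cell of $\vtd$. Let $C$ be the root of that cell. Suppose that
\begin{itemize}
\item $C$ is a corridor cell,
\item exactly one of the two essential diagonals of $C$ is disjoint from $a$, and
\item this diagonal follows $a$.
\end{itemize}
Then we call this diagonal the \emph{forced successor} $\sigma(a)$. Otherwise $\sigma(a)$ is undefined. For vertical $a$, we use $\htd$ in the same way. Each value $\sigma(a)$ takes constant time to compute.

\begin{lemma}\label{lem:forced}
Let $d_1,\dots,d_k$ be a pushed sequence. Its diagonals are essential. For $1\le i\le k-2$, the ray $d_{i+1}$ is a junction diagonal or equals $\sigma(d_i)$.
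\end{lemma}

\begin{proof}
Let $p_0\cdots p_k$ be the path, and let $1<i<k$. By Lemma~\ref{lem:push}(a), link $i$ contains interior points of the edge that $d_i$ extends. These points lie only in the home cell of $d_i$. By Lemma~\ref{lem:push}(b), link $i+1$ contains points that lie only in the other cell at $d_i$. By Observation~\ref{obs:pocket}, both cells are essential, and so is $d_i$.

Now let $1\le i\le k-2$, $a=d_i$, and $b=d_{i+1}$. Assume that $a$ points east and that the home cell $C$ of $b$ is a corridor cell. The point $p_i$ lies on the stem of $b$, hence on a vertical side of $C$. Since $p_i\ne o(b)$, the ray $a$ is disjoint from $b$. Let $q$ be the point on the west side of $C$ at the height of $a$.

We claim that $o(a)$ is not east of $q$. If it were, it would lie in $C$ but not on its west side. It cannot be $s$, because $C$ is not a junction cell. So it would be a reflex vertex on the east side of $C$, and it would equal $p_i$. By general position, it would be an endpoint of the edge that $b$ extends, and this edge would have its obstacle on the east. But the horizontal diagonal at a reflex endpoint of such an edge points west. This proves the claim.

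Thus $q$ lies on $a$ and on link $i$. Link $i$ also contains points just west of $q$. For $i>1$ this follows from Lemma~\ref{lem:push}(a), and for $i=1$ it follows from $s\notin C$. These points lie in a single cell $C'\ne C$, which is essential by Observation~\ref{obs:pocket}. Hence $q$ is on the essential diagonal $g=C\cap C'$. Since $g$ meets $a$ and $b$ does not, $g$ and $b$ are the two essential diagonals of $C$.

The ray $a$ is maximal in $\calP$, so it continues from $q$ to the east side of $C$. There it meets neither $g$ nor $b$. Therefore it either ends there or passes through a mouth. A straight ray cannot cross the mouth again, so in the second case it ends in a pocket with root $C$. In both cases, $\sigma(a)=b$.
\end{proof}

A forced move needs no priority queue. However, each of the $O(n)$ rays reached by forced moves may still be followed by many junction diagonals. The corridors allow us to treat these rays in groups.

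\begin{lemma}\label{lem:bundle}
In $O(n)$ time, the start rays and essential diagonals can be partitioned into $O(h)$ \emph{bundles} such that the rays of a bundle have the same direction and are followed by the same junction diagonals.
\end{lemma}

\begin{proof}
Each start ray is a bundle by itself. We describe the partition of the horizontal essential diagonals; the vertical ones are symmetric.

Consider the stems of the $O(h)$ vertical junction diagonals. For each cell of $\htd$ that contains an endpoint of such a stem, mark the root of that cell. An endpoint is a vertex or is interior to a known horizontal edge, so its cells are found in constant time. In total $O(h)$ cells are marked.

Suppose one of these stems meets an unmarked corridor cell $C$ of $\htd$. The stem has no endpoint in $C$, so it leaves $C$ through one diagonal on the top side and another on the bottom side. Neither is a mouth, since otherwise the stem would end in a pocket with root $C$. Hence the stem meets both essential diagonals of $C$. So the two essential diagonals of an unmarked corridor cell meet the same stems.

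Put these two diagonals in the same class, for every unmarked corridor cell. The pruned dual graph is connected and contains a junction cell. So each class is a path in this graph whose ends are junction cells or marked cells. Each such cell has at most four diagonals, and therefore there are $O(h)$ classes. Finally, split each class into its eastward and its westward diagonals.
\end{proof}

\subsection{The Algorithm}

We first contract the forced moves. Call the start rays and the junction diagonals \emph{seeds}. Let $R$ be the set of rays obtained from seeds by applying $\sigma$ zero or more times. A \emph{head} is a seed, or a ray of $R$ with at least two $\sigma$-preimages in $R$.

The numbers of preimages sum to at most $|R|$, and each non-seed has at least one. So there are no more non-seed heads than seeds, and there are $O(h)$ heads.

The \emph{run} of a head $v$ is the sequence $v,\sigma(v),\sigma^2(v),\dots$. It stops just before the next head (possibly $v$ itself), or when $\sigma$ is undefined. Every non-head in $R$ has exactly one preimage in $R$, so the runs partition $R$. For a ray $a$ in the run of $v$, let $c(a)$ be the total weight of the steps from $v$ to $a$. The runs and the values $c(a)$ are computed in $O(n)$ time.

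Next, for each bundle $\Gamma$ and each of the two directions $u'$ perpendicular to its direction $u$, we create a \emph{hub} $z$. For a ray $a$, define $\varphi_z(a)=\langle u+u',o(a)\rangle$. The \emph{representative} $r_z$ is a ray of $\Gamma$ that maximizes $\varphi_z$.

Let $H$ be the directed graph whose nodes are $s$, $t$, the heads, and the hubs. Its arcs are the following.
\begin{enumerate}
\item There is an arc of weight $(0,1)$ from $s$ to each start ray.
\item For each head $v$ and each ray $a$ in its run, there are arcs from $v$
\begin{enumerate}
\item to $\sigma(a)$, of weight $c(a)+\omega(a,\sigma(a))$, if $\sigma(a)$ is a head;
\item to $t$, of weight $c(a)+\omega(a,b)$, for each end ray $b$ that follows $a$;
\item to each of the two hubs $z$ of the bundle of $a$, of weight $c(a)+(\varphi_z(r_z)-\varphi_z(a),\,0)$.
\end{enumerate}
\item Let $z$ be a hub for the direction $u'$. For each junction diagonal $b$ of direction $u'$ that follows $r_z$, there is an arc from $z$ to $b$ of weight $\omega(r_z,b)=(\varphi_z(b)-\varphi_z(r_z),\,1)$.
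\end{enumerate}
Both coordinates of every weight are nonnegative. The graph has $O(h)$ nodes. It has $O(n)$ arcs of types 1 and 2, which we list in $O(n)$ time. We do not list the arcs of type 3.

\begin{lemma}\label{lem:graph}
Every \st\ walk in $H$ expands to an \st\ path in $\calP$ whose measure is the weight of the walk. Every \st\ path in $\calP$ is dominated by the expansion of some walk.
\end{lemma}

\begin{proof}
An arc of type 2(a) or 2(b) stands for the part of a run up to $a$ and one further step. An arc of type 2(c) for $a$ must be followed by an arc of type 3, say to $b$. By Lemma~\ref{lem:bundle}, $b$ follows $a$ if and only if it follows $r_z$. By \eqref{eq:step}, the two weights add up to
\[
c(a)+(\varphi_z(b)-\varphi_z(a),\,1)=c(a)+\omega(a,b).
\]
So this pair of arcs also stands for a part of a run and one further step. Hence a walk expands to a ray sequence whose measure is its weight.

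For the converse, Lemma~\ref{lem:push} allows us to start from a pushed sequence $d_1,\dots,d_k$. By Lemma~\ref{lem:forced}, the rays $d_1,\dots,d_{k-1}$ lie in $R$. Cut the sequence just before every head and just before $d_k$. Within a piece that starts at a head $v$, every later ray is a non-head and hence the forced successor of the previous ray. So the piece is an initial part of the run of $v$. Let $a$ be its last ray. The next ray of the sequence is the end ray, the head $\sigma(a)$, or a junction diagonal that follows $a$. These cases are represented by an arc of type 2(b), an arc of type 2(a), and a pair of arcs of types 2(c) and 3, respectively.
\end{proof}

The arcs of type 3 have a special form. A \emph{crossing family} in a directed graph is given by two node sets $A$ and $B$. Each $a\in A$ has a closed horizontal segment and a value $\alpha(a)$. Each $b\in B$ has a closed vertical segment and a value $\beta(b)$. The family has an arc from $a$ to $b$, of weight $\beta(b)-\alpha(a)$, exactly when the two segments intersect. We then say that $a$ \emph{crosses} $b$. The roles of horizontal and vertical may be exchanged.

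The following lemma is proved in Section~\ref{sec:search}.

\begin{lemma}\label{lem:search}
Consider a directed graph with $N$ nodes whose arcs consist of $M$ listed arcs and a constant number of crossing families. Suppose the weights are nonnegative elements of a totally ordered abelian group in which addition, subtraction, and comparison take constant time. Then a shortest path tree from a given node can be computed in $O(M+N\log N)$ time.
\end{lemma}

For each of the eight ordered pairs $(u,u')$ of perpendicular directions, the arcs of type 3 form a crossing family. A hub $z$ has the segment $r_z$ and the value $(\varphi_z(r_z),0)$. A junction diagonal $b$ has its stem and the value $(\langle u+u',o(b)\rangle,1)$.

We apply Lemma~\ref{lem:search} with $N=O(h)$, $M=O(n)$, and the order $\preceq$. By Lemma~\ref{lem:graph}, the shortest \st\ path in $H$ expands to an optimal path in $\calP$. It visits each head at most once, so the expansion takes $O(n)$ time. Together with the treatment of degenerate inputs below, this proves our main result.

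\begin{theorem}\label{thm:main}
Let $s$ and $t$ be points of a rectilinear domain with $n$ vertices and $h$ holes. For any linear objective, an optimal \st\ path can be computed deterministically in $O(n+h\log h)$ time and space. In particular, this holds for shortest minimum-link paths, minimum-link shortest paths, and shortest paths in the combined metric.
\end{theorem}

\subsection{Degenerate Inputs and Extensions}
\label{sec:ext}

To remove the general position assumption, move the $i$-th edge of $\calP$ into its obstacle by $i\varepsilon$, for a symbolic $\varepsilon>0$. The resulting domain $\calP_\varepsilon\supseteq\calP$ is in general position. We perform all geometric tests in $\calP_\varepsilon$, but evaluate all weights at $\varepsilon=0$. The weights remain nonnegative.

Since $\calP$ is closed, letting $\varepsilon\to0$ turns the expansion of a walk in $H$ into a path in $\calP$ whose measure is the weight of the walk. Conversely, a path in $\calP$ of measure $(\ell,k)$ lies in every $\calP_\varepsilon$. For each small $\varepsilon$, it is dominated by the expansion of a walk with at most $k$ links. There are finitely many such walks, so one of them has length at most $\ell$ at $\varepsilon=0$. Thus Lemma~\ref{lem:graph} remains valid. The same perturbation applies to the next two theorems.

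\begin{theorem}\label{thm:query}
Given $s$ and a linear objective, a data structure can be built in $O(n\log n)$ time and space that returns the measure of an optimal \st\ path in $O(\log n)$ time for any $t\in\calP$. The path can be reported in constant additional time per link.
\end{theorem}

\begin{proof}
Form the graph on $s$, the start rays, and all diagonals. It has an arc of weight $(0,1)$ from $s$ to each start ray, and an arc of weight $\omega(a,b)$ whenever $b$ follows $a$. By \eqref{eq:step}, the latter arcs form eight crossing families. Lemma~\ref{lem:search} gives all distances $\delta(a)$ from $s$ in $O(n\log n)$ time.

Given $t$, we find the stems of its end rays by point location \cite{Kirk} in $\vtd$ and $\htd$. If $t$ is on a start ray, we return one link. Otherwise we use Lemma~\ref{lem:push}, whose proof needs no other assumption on $t$. It shows that the optimal measure is the minimum of $\delta(a)+\omega(a,b)$ over all end rays $b$ and all rays $a$ that $b$ follows.

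Fix the directions $u$ of $a$ and $u'$ of $b$. We must minimize $\delta(a)-(\langle u+u',o(a)\rangle,0)$ over the rays $a$ of direction $u$ that meet a query segment perpendicular to them. In preprocessing, sweep a line perpendicular to $u$. Keep the rays that meet it in a balanced search tree with subtree minima, and retain all versions by path copying \cite{ST}. A query is then one range minimum in one version. The path is read from the shortest path tree.
\end{proof}

\begin{theorem}\label{thm:klink}
A shortest \st\ path with at most $K$ links can be computed in $O(K(n+h\log h))$ time.
\end{theorem}

\begin{proof}
For each node $v$ of $H$ and each $j\le K$, let $L_j(v)$ be the least $\ell$ such that some walk from $s$ to $v$ has weight $(\ell,j)$. By Lemma~\ref{lem:graph}, we need a walk attaining $\min_{j\le K}L_j(t)$.

Every arc whose second coordinate is zero goes from a head to a hub. So we can compute the values in increasing order of $j$, with the hubs last in each round. In one round, the listed arcs take $O(n)$ time. For each crossing family, every junction diagonal $b$ needs the minimum of $L_{j-1}(z)-\varphi_z(r_z)$ over the hubs $z$ that cross $b$. A sweep as in the previous proof finds all these minima in $O(h\log h)$ time. Storing the minimizing arcs gives the path.
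\end{proof}

\section{The Algorithm for Searching Crossing Families}
\label{sec:search}

We now prove Lemma~\ref{lem:search}. We write $\le$ for the order of the group. Assume $N\ge4$, and let $w=\lceil\frac12\log_2N\rceil$.

Segment trees were used to search unweighted crossing graphs in \cite{IA}. Replacing a complete bipartite subgraph by an auxiliary node is also standard \cite{FM}. Combining the two directly gives $\Theta(N\log N)$ or more auxiliary nodes, and extracting these from a heap is too slow. We will create only $O(N)$ auxiliary nodes, and represent the remaining arcs by small structures that need no heap of their own. The decomposition of ranges into blocks and power-of-two pieces is as in \cite{BFC}. The use of table lookup on sets of logarithmic size is as in \cite{GT}.

A \emph{chain} is a sequence of nodes, each labeled as a \emph{sender} or a \emph{receiver}. A sender $a$ has a value $\alpha(a)$ and a receiver $b$ has a value $\beta(b)$. The chain represents an arc of weight $\beta(b)-\alpha(a)$ from every sender $a$ to every later receiver $b$. A node may occur in many chains. A chain is \emph{small} if it has at most $w$ senders and at most $w$ receivers, and the order of its receivers by $\beta$ is given.

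\subsection{Reducing a Crossing Family to Chains}

\begin{lemma}\label{lem:reduce}
In $O(N\log N)$ time, a crossing family can be replaced by $O(N)$ auxiliary nodes, $O(N\log N)$ listed arcs, and small chains of total length $O(N\log N)$. All new weights are nonnegative, and the distances between original nodes do not change.
\end{lemma}

\begin{proof}
Each auxiliary node stands for a nonempty set $S\subseteq A$ and has the value $\alpha(S)=\max_{a\in S}\alpha(a)$. We identify an element of $A$ with its singleton set. We will create two kinds of arcs:
\begin{itemize}
\item from $S'$ to an auxiliary node $S\supseteq S'$, of weight $\alpha(S)-\alpha(S')$;
\item from $S$ to $b\in B$, of weight $\beta(b)-\alpha(S)$, and only if every element of $S$ crosses $b$.
\end{itemize}
These weights are nonnegative; the second is the weight of an original arc. A path from $a\in A$ to $b\in B$ through auxiliary nodes has weight $\beta(b)-\alpha(a)$, and it can exist only if $a$ crosses $b$. So it suffices to connect every crossing pair. Below, nodes for empty sets are omitted, together with their arcs.

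\paragraph{The tree.}
Build a balanced binary tree whose leaves are the segments of $B$, sorted by $x$-coordinate. Each $a\in A$ \emph{covers} an interval of leaves, namely those whose $x$-coordinate is in the $x$-range of $a$.

For the root $\nu$, let $E_\nu=A$. For any other node $\nu$, let $E_\nu$ consist of the segments that cover some but not all leaves of the parent of $\nu$. Let $A_\nu$ consist of the segments of $E_\nu$ that cover all leaves of $\nu$. Three facts are immediate.
\begin{enumerate}
\item[(i)] A segment belongs to at most four sets $E_\nu$ on each level, so $\sum_\nu|E_\nu|=O(N\log N)$.
\item[(ii)] If $\nu'$ is a child of $\nu$, then $E_{\nu'}\subseteq E_\nu$.
\item[(iii)] A segment $a$ covers $b$ if and only if $a\in A_\nu$ for some ancestor $\nu$ of $b$, where $b$ counts as its own ancestor.
\end{enumerate}

Keep each $E_\nu$ sorted by $y$-coordinate. For an ancestor $\nu$ of $b$, let $I(b,\nu)$ be the interval of $E_\nu$ formed by the segments whose $y$-coordinate is in the $y$-range of $b$. By (iii), the segments that cross $b$ are exactly those in the sets $I(b,\nu)\cap A_\nu$.

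To compute the intervals, sort $A$ together with the endpoints of $B$ by $y$-coordinate. Break ties by putting lower endpoints first and upper endpoints last. Then filter this list down the tree, keeping at $\nu$ the set $E_\nu$ and the endpoints of the leaves of $\nu$. This takes $O(N\log N)$ time.

\paragraph{Short intervals.}
For each $b$, let $\nu^*$ be its highest ancestor with $|I(b,\nu^*)|\le w$, if there is one. By (ii), $I(b,\nu)\subseteq I(b,\nu^*)$ for every lower ancestor $\nu$. We test each segment of $I(b,\nu^*)$, and list an arc to $b$ if it crosses $b$. This handles $\nu^*$ and all lower ancestors together, with at most $w$ arcs for $b$.

\paragraph{Long intervals.}
It remains to handle the pairs $(b,\nu)$ with $|I(b,\nu)|>w$. Cut $E_\nu$ into \emph{blocks} $X_1,X_2,\dots$ of $w$ consecutive segments; the last may be shorter. Group the blocks into \emph{superblocks} of $w$ consecutive blocks, ignoring an incomplete last group. For $X\subseteq E_\nu$, write $[X]$ for the auxiliary node of $X\cap A_\nu$. We create the following.
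\begin{enumerate}
\item For each block $X_i$, we create the node $[X_i]$, with listed arcs from the elements of $X_i\cap A_\nu$. We also create two chains with these elements as senders, one in increasing and one in decreasing order of $y$.
\item For each $i$, we create a chain with senders $[X_i],\dots,[X_{i+w-1}]$, as far as these blocks exist.
\item For each union $Y$ of $2^j$ consecutive superblocks, $j\ge0$, we create the node $[Y]$. It has listed arcs from the nodes of its two halves if $j>0$, and from the nodes of its $w$ blocks if $j=0$.
\end{enumerate}
By (i), the whole tree has $O(N+N\log N/w)=O(N)$ blocks. Item 3 creates $O(\sum_\nu|E_\nu|\log N/w^2)=O(N)$ nodes. So there are $O(N)$ auxiliary nodes, $O(N\log N)$ listed arcs, and $O(N)$ chains, each with at most $w$ senders.

Since $|I(b,\nu)|>w$, this interval is not contained in one block. It consists of a suffix of a block, a range $X_i,\dots,X_j$ of whole blocks, and a prefix of a block; some of these parts may be empty. For the suffix and the prefix, insert $b$ as a receiver at the appropriate place in a chain of item 1.

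If the range has at most $w$ blocks, it is a prefix of the $i$-th chain of item 2, and we insert $b$ there. Otherwise, insert $b$ at the end of the $i$-th and of the $(j-w+1)$-th chain of item 2. This covers the first $w$ and the last $w$ blocks of the range. Every other block of the range lies in a superblock contained in the range. The union of these superblocks is the union of two sets $Y$ of item 3, and we list arcs from their nodes to $b$.

Thus all of $I(b,\nu)\cap A_\nu$ is connected to $b$ with $O(1)$ listed arcs and $O(1)$ occurrences in chains. Over all pairs $(b,\nu)$, this is $O(N\log N)$.

\paragraph{Making the chains small.}
Sort $B$ by $\beta$ once, and assign receivers to chains in this order. For each receiver, record how many senders should precede it. In a chain with $p\le w$ senders and $q$ receivers, cut the receiver list into groups of at most $w$, and give each group its own copy of the senders. The resulting $\lceil q/w\rceil$ chains have total length at most $2q+p$. Each is put into sequence order by counting sort, in time linear in its length. The order of its receivers by $\beta$ is the order in which they were assigned.
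\end{proof}

\subsection{Running Dijkstra's Algorithm on Chains}

\begin{lemma}\label{lem:chains}
Suppose a graph with nonnegative weights has $O(N)$ nodes, $M'$ listed arcs, and small chains of total length $L$. Then a shortest path tree can be computed in $O(M'+L+N\log N)$ time.
\end{lemma}

\begin{proof}
We run Dijkstra's algorithm with a Fibonacci heap \cite{FT}. Relaxing an arc takes constant amortized time, and all extractions take $O(N\log N)$ time. When a node is settled, we relax its listed arcs as usual. In the chains we relax only some of the arcs.

Fix a chain. A settled sender $a$ at distance $\delta(a)$ has the \emph{key} $\kappa(a)=\delta(a)-\alpha(a)$. Its arc to a later receiver $b$ offers the distance $\kappa(a)+\beta(b)$. The \emph{rank} of a receiver is its place in the given order by $\beta$. We define two kinds of \emph{leaders}:
\begin{itemize}
\item a settled sender whose key is strictly smaller than the keys of all earlier settled senders;
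\item an unsettled receiver whose rank is smaller than the ranks of all later unsettled receivers.
\end{itemize}
We maintain the following invariant before every extraction: \emph{if a sender leader $a$ is immediately followed by a receiver leader $b$ in the sequence of all leaders, then the arc from $a$ to $b$ has been relaxed.}

\paragraph{Correctness.}
Among the arcs of the chain from settled senders to unsettled receivers, consider those that minimize $\kappa(a)+\beta(b)$. We claim that one of them has been relaxed. Take any of them. Replace $a$ by the earliest settled sender of least key at or before $a$. Replace $b$ by the unsettled receiver of least rank at or after $b$. This gives a minimizing arc between two leaders.

Among the minimizing arcs between leaders, choose one whose ends $a$ and $b$ are closest in the chain. A sender leader between them would have a smaller key than $a$, contradicting minimality. A receiver leader between them would have a value at most $\beta(b)$, and would give a closer minimizing pair. So $a$ and $b$ are consecutive leaders, and the claim follows from the invariant.

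Hence the least label in the heap equals the least distance offered by any arc from a settled node to an unsettled node. As in the usual proof of Dijkstra's algorithm, every extracted node has its correct distance.

\paragraph{Maintaining the leaders.}
A small chain has at most $2w\le\log_2N+2$ positions. We store the positions of its sender leaders and of its receiver leaders as two bit masks. A table of size $O(N)$ gives the lowest and highest set bit of any mask. So the nearest leader of either kind, on either side of a position, is found in constant time.

We also keep a mask of the ranks of the unsettled receivers. For each position, we precompute the mask of the ranks of all later receivers. Intersecting the two gives the unsettled receiver of least rank after that position in constant time. The masks and the initial leaders are computed by scanning the chain.

Suppose a sender $a$ is settled. It becomes a leader exactly if there is no earlier sender leader, or the nearest one has a larger key. In that case, the later sender leaders with key at least $\kappa(a)$ stop being leaders. Keys decrease along the sender leaders, so we remove these one at a time, starting with the one nearest to $a$. No other status changes.

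Suppose a receiver $b$ is settled. We remove its rank from the mask. If $b$ was not a leader, no status changes. Otherwise, remove $b$ from the leaders. Let $i$ be the position of the preceding receiver leader, or $0$ if there is none. Find the unsettled receiver of least rank after $i$. If there is none, or if it is already a leader, stop. Otherwise make it a leader, set $i$ to its position, and repeat. This finds all new leaders, because they lie between the preceding receiver leader and $b$.

Whenever a leader is inserted or removed, at most two pairs of leaders become consecutive. We relax the corresponding arcs if they go from a sender to a receiver. This maintains the invariant.

A sender can become a leader only at the moment it is settled. A receiver that becomes a leader remains one until it is settled. So each occurrence in a chain is inserted and removed at most once. Every node stores a list of its occurrences, and the total work on all chains is $O(L)$.
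\end{proof}

Applying Lemma~\ref{lem:reduce} to each crossing family, and then Lemma~\ref{lem:chains}, gives all distances in $O(M+N\log N)$ time. One traversal of the resulting tree bypasses the auxiliary nodes and yields a shortest path tree of the original graph. This proves Lemma~\ref{lem:search}.

\section{Conclusions}
\label{sec:conclude}

For every linear objective, optimizing length and links together takes $O(n+h\log h)$ time, which is what either criterion alone requires.

Two questions remain. First, our query structure needs $O(n\log n)$ preprocessing time, and we do not know whether $O(n+h\log h)$ suffices. The pockets cannot be discarded when the target is unknown. Second, our search relies on the invariance of the objective under translation, so Theorem~\ref{thm:main} does not cover arbitrary monotone cost functions. In particular, we do not know whether a shortest path with at most $K$ links can be found in subquadratic time when $K$ and $h$ are both $\Theta(n)$.

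\end{document}
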